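# The strongest possible quantum mirages

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom adsorbed inside a quantum corral changes the tunneling spectrum at remote sites. We determine how large this change can be, over all corrals and all adsorbates, Kondo atoms included. If surface-state amplitudes decay over a length $\ell$, an adsorbate at distance $D$ multiplies the local density of states by a factor between $\tanh^2\tau$ and $\coth^2\tau$, where $\tau$ is given explicitly and is close to $D/\ell$. Several images of the same adsorbate obey, in addition, a sum rule. These bounds hold at finite wavelength and for absorbing walls. They cannot be improved: at short wavelength, tapered channels with non-magnetic resonant levels attain every set of intensities that the bounds allow. In the same limit no ellipse of fixed shape is optimal, whatever sites are used.

PACS: 73.20.At, 72.15.Qm, 68.37.Ef

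&nbsp;

A fence of atoms on Cu(111) confines the surface-state electrons [1]. When the fence is an ellipse, the Kondo dip of a Co atom placed at one focus reappears at the other [2]. Weissmann and Bonadeo [3] explained this mirage as the splitting of one corral level by a resonant adsorbate. They argued that other sites and non-magnetic atoms should also work, and found ellipses to be the most efficient of the shapes they tried. Scattering and many-body theories have reproduced the experiment in detail [4–8] and have shown that the level width controls the intensity of the image [7]. Mirages without the Kondo effect have been observed and used to drive several outputs from one input [9].

The closest work to ours is that of Correa, Reboredo and Balseiro [10], who optimized the positions of the wall atoms numerically. They obtained a linear response three times that of the best ellipse with the same number of atoms, and they also designed multiple mirages. All these studies evaluate particular corrals, and so they leave several questions open. How strong can a mirage be at a given distance? What does an additional image cost? Which corral is best? Can a Kondo atom do better than a non-magnetic one?

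We answer these questions with weighted energy identities, a method that goes back to Combes and Thomas and to Agmon [11]. It is well known that a remote perturbation has an exponentially small effect in a damped system [11,12]. In one dimension, sharp limits for a single site follow from Weyl's circles [13], and shape-independent bounds based on power conservation are familiar in optics [14]. What we add is the exact constant in an arbitrary planar geometry, the sum rule for several images, and corrals that attain both.

We use units with $\hbar^2/2m^*=1$ and the following model:

1. The surface state is a parabolic band, probed at an energy $E=k^2$ above its bottom, with wavelength $\lambda=2\pi/k$. All states have a width $\eta>0$, so that amplitudes decay over the length $\ell=2k/\eta$.

2. The corral is any open region $\Omega$ of the plane, with hard walls on its boundary if it has one. It may contain any bounded potential $V-iW$ such that
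$$W\ge0,\qquad V\ge-k\ell\,W. \tag{1}$$
This allows all repulsive walls and any additional loss into the bulk. For large $k\ell$ it also allows attractive wall atoms, provided that they absorb. We write $H=-\nabla^2+V-iW$, $z=E+i\eta$ and $G=(H-z)^{-1}$.

3. The adsorbate couples to $M$ real, linearly independent surface orbitals $\phi_m$. It adds to $H$ a self-energy $\sum_{mn}|\phi_m\rangle\Sigma_{mn}\langle\phi_n|$, and $G$ becomes $G'$. We assume only the retarded sign, $(\Sigma-\Sigma^\dagger)/2i\le0$. The resonant level of Ref. 3 has $M=1$ and $\Sigma=t'^2/(E-\epsilon)$. An Anderson impurity has the same form for each spin, with its interaction self-energy and its bulk hybridization added to $\epsilon$. Kondo atoms at any temperature are therefore included, without approximating their many-body problem.

4. At each of $N$ image sites the tip couples to a real orbital $\chi_j$. It measures $\rho_j=\pi^{-1}{\rm Im}\langle\chi_j,G\chi_j\rangle$ without the adsorbate, and the corresponding $\rho_j'$ with it. Distances are measured by functions $d_j$ on $\Omega$ with $|\nabla d_j|\le1$, such that $d_j\le0$ on the support of $\chi_j$ and $d_j\ge D_j>\lambda/4$ on the supports of all the $\phi_m$. We call $S_j=\{0<d_j<D_j\}$ the shell of site $j$, and take the shells to be disjoint.

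For one image, $D$ can be the length of the shortest path within $\Omega$ from the tip orbital to the adsorbate. For several, one can take non-overlapping discs around the tips. We define
$$\tau_j=\frac{D_j-\lambda/4}{L},\qquad L=\sqrt{\ell^2+k^{-2}},\qquad p_j=\sinh^2\!\tau_j\;\frac{|\rho_j'-\rho_j|}{\min(\rho_j,\rho_j')}. \tag{2}$$
Our main result is the following.

*For every corral and every adsorbate,*
$$p_j\le1\quad\text{for each }j,\qquad\quad\sum_{j=1}^Np_j\le M. \tag{3}$$

The first inequality is equivalent to
$$\tanh^2\tau\le\rho'/\rho\le\coth^2\tau. \tag{4}$$
Thus a dip removes at most a fraction $1/\cosh^2\tau$ of the density of states, even if the adsorbate is a large cluster. The complete dip of an undamped level is the limit $\ell\to\infty$. The second inequality gives the cost of copying an image: if one orbital produces $N$ equal dips with the same $\tau$, each has relative depth at most $1/(1+N\sinh^2\tau)$.

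As an illustration, take $E=450$ meV, $1/k=4.75$ Å and the uniform width $\eta=40$ meV used in Ref. 7 to describe the experiment. Then $\ell=107$ Å, and no dip can exceed 72% at $D=71$ Å, 44% at 112 Å, or 2% at 300 Å.

To prove (3) we follow the dissipated power. Let $\Gamma=\eta+W$, let $\|v\|^2=\int_\Omega\Gamma|v|^2$, and let $\|v\|_S^2$ be the same integral over a shell. The identity $G-G^\dagger=2iG^\dagger\Gamma G$, its analogue for $G'$, and the sign of $\Sigma$ give
$$\pi\rho_j=\|G\chi_j\|^2,\qquad\pi\rho_j'\ge\|G'\chi_j\|^2. \tag{5}$$
The central step concerns a single shell, so we drop the index $j$. All waves below have square-integrable gradients and vanish on the hard walls.

*If $(H-z)u=\chi$ and $(H-z)\psi=0$ in the region $d<D$, then*
$$\sinh\tau\;|\langle\chi,\psi\rangle|\le\|u\|_S\,\|\psi\|_S. \tag{6}$$

Write $\partial=\nabla d\cdot\nabla$ and $U=(u,\psi)$, and put
$$A=\bar u\,\partial u+\bar\psi\,\partial\psi,\qquad B=\psi\,\partial u-u\,\partial\psi .$$
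Lagrange's identity gives
$$|A|^2+|B|^2=|U|^2|\partial U|^2\le|U|^2|\nabla U|^2. \tag{7}$$

We introduce three weights $\omega$, $b$, $\gamma$, which are functions of $s=d$ symmetric about $s=D/2$. With $\omega_0=1/\cosh\tau$ and $b=\omega\mu/k\ell$, they are
$$\begin{array}{llll}
\omega=\omega_0,&\mu=1-\cos2ks,&\gamma=0&\quad(0\le s\le\lambda/8),\\[3pt]
\omega=1/\cosh[(2s-D)/L],&\mu=1,&\gamma=2\omega^2/\ell&\quad(\lambda/8<s\le D/2).
\end{array}$$
Both $\omega-\omega_0$ and $b$ are continuous and vanish at $s=0$ and $s=D$; we extend them by zero. The weights satisfy
$$4b(\eta\omega-Eb)=\frac{4\omega^2}{\ell^2}\,\mu(2-\mu)=b'^2+\omega'^2+\gamma^2 . \tag{8}$$
Indeed, in the first interval $\mu(2-\mu)=\sin^22ks$ and $b'=(2\omega/\ell)\sin2ks$. In the second, $b'^2+\omega'^2=4\omega^2(1-\omega^2)/\ell^2$. We also have
$$\int_0^D\gamma\,ds=\frac{2L}{\ell}\tanh\tau\ge2\tanh\tau. \tag{9}$$

Multiply the equation for each component $v$ of $U$ by $(\omega-\omega_0)\bar v$, integrate by parts, and take the imaginary part. Do the same with $b\bar v$ and take the real part. The source does not contribute, because these weights vanish on its support. Summing over the two components gives
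$$\int_S\big[\Gamma(\omega-\omega_0)|U|^2-\omega'\,{\rm Im}A\big]=0,$$
$$\int_S\big[b|\nabla U|^2+b(V-E)|U|^2+b'\,{\rm Re}A\big]=0 .$$
Since $0\le b\le\omega/k\ell$, condition (1) implies $W\omega+bV\ge0$. Adding the two identities therefore yields
$$\omega_0\int_S\Gamma|U|^2\ge\int_S\big[(\eta\omega-Eb)|U|^2+b|\nabla U|^2+b'\,{\rm Re}A-\omega'\,{\rm Im}A\big].$$
By the inequality of arithmetic and geometric means, (7) and (8), the first two terms on the right add up to at least
$$(b'^2+\omega'^2+\gamma^2)^{1/2}\,(|A|^2+|B|^2)^{1/2}.$$
By the Cauchy–Schwarz inequality, the whole integrand is then at least $\gamma|B|$.

Next let $\theta(s)=\int_s^D\gamma$, which is constant for $s\le0$ and zero for $s\ge D$. Multiply the equation for $u$ by $\theta\psi$ and the equation for $\psi$ by $\theta u$, integrate, and subtract. The result is $\int_S\gamma B=-\theta(0)\langle\chi,\psi\rangle$. Together with (9), this gives
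$$\|u\|_S^2+\|\psi\|_S^2\ge2\sinh\tau\,|\langle\chi,\psi\rangle| .$$
Multiplying $\psi$ by a positive constant and optimizing that constant proves (6).

We now bring in the adsorbate. Since $G$ is a symmetric kernel, the matrix $g_{mn}=\langle\phi_m,G\phi_n\rangle$ is symmetric, and ${\rm Im}\,g$ is the Gram matrix of the waves $\psi_m=G\phi_m$ in the norm $\|\cdot\|$. A real change of basis makes ${\rm Im}\,g=1$ and preserves the sign of $\Sigma$. The $\psi_m$ are then orthonormal. Dyson's equation reads
$$\pi(\rho_j'-\rho_j)=-{\rm Im}\sum_{mn}a_{jm}T_{mn}a_{jn},\qquad a_{jm}=\langle\chi_j,\psi_m\rangle, \tag{10}$$
where $T=\Sigma(1+g\Sigma)^{-1}$.

The matrix $T$ has norm at most one. To see this, take any vector $c_0$ and put $f=\Sigma c_0$ and $c=c_0+gf$. Then ${\rm Im}(f^\dagger c)\ge|f|^2$, so $|f|\le|c|$. This shows that $1+g\Sigma$ is invertible and that $|Tc|\le|c|$. Hence
$$\pi|\rho_j'-\rho_j|\le\sum_m|a_{jm}|^2. \tag{11}$$

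Let $v_j$ be whichever of $G\chi_j$ and $G'\chi_j$ corresponds to the smaller density, and put $\varrho_j=\pi\min(\rho_j,\rho_j')$. By (5), $\|v_j\|^2\le\varrho_j$. The adsorbate does not act in the region $d_j<D_j$, so (6) applies to $v_j$ and each $\psi_m$. With (11) we obtain
$$p_j\le\sum_m\|\psi_m\|_{S_j}^2 .$$
The shells are disjoint and each $\psi_m$ has norm one, so summing over $j$ gives $\sum_jp_j\le M$.

Finally, apply (6) to the normalized combination of the $\psi_m$ with coefficients proportional to $\bar a_{jm}$. Its overlap with $\chi_j$ is $(\sum_m|a_{jm}|^2)^{1/2}$, and therefore
$$p_j\le\|v_j\|_{S_j}^2/\varrho_j\le1. \tag{12}$$
This completes the proof of (3).

Is there a corral that reaches these limits? There is, when the wavelength is short compared with the other lengths.

*Fix the ratios $D_j/\ell$ and let $k\ell\to\infty$. For $N=M=1$, each end of the interval (4) is approached by a hard-wall corral containing one non-interacting level. For any $N$ and $M$, every set of numbers $p_j\ge0$ satisfying (3) is approached by a hard-wall corral with $M$ such levels.*

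The corral is an adiabatic channel, of the kind used for quantum point contacts [15], closed at both ends. Set $k=1$ and $V=W=0$, and take
$$\Omega=\{0<x<\Lambda,\ |y|<w(x)/2\},\qquad\Lambda=D+O(1).$$
The width $w$ is a fixed smooth function of $x/\Lambda$, symmetric about $x=\Lambda/2$. It equals $w_0=\lambda/\sqrt2$ near both ends and is nowhere smaller. Only one transverse mode propagates in the end sections.

The tip orbital $\chi$ and the adsorbate orbital $\phi$ are copies of a fixed non-negative radial function of radius $r_0<w_0/2$. They are centered on the axis, at distance $w_0/2$ from the left and right end walls respectively. Define
$$q(x)=\sqrt{z-\pi^2/w^2},\qquad\Theta=\int_0^\Lambda q\,dx,$$
and the two waves $F_\pm=Ce^{\pm i\Phi}$, where
$$C=\sqrt{\frac{2}{qw}}\cos\frac{\pi y}{w},\qquad\Phi=\int_0^xq\,dx'+\frac{qw'}{2w}\,y^2 .$$

These waves vanish on the side walls. They are uniformly bounded, because $\eta=O(1/\Lambda)$. Direct differentiation gives
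$$(\nabla^2+z)F_\pm=e^{\pm i\Phi}\big[\nabla^2C+(z-\nabla\Phi\cdot\nabla\Phi)C\pm i(2\nabla\Phi\cdot\nabla C+C\nabla^2\Phi)\big].$$
Each $x$ derivative of $q$ or $w$ brings a factor $1/\Lambda$. The terms of order one cancel by the definition of $q$. Those of order $1/\Lambda$ cancel because
$$2q\,\partial_xC+\frac{2qw'}{w}\,y\,\partial_yC+\Big(q'+\frac{qw'}{w}\Big)C=0 .$$
The remainder is $O(\Lambda^{-2})$ at each point, and hence $O(\Lambda^{-3/2})$ in $L^2(\Omega)$. In the straight end sections it is zero.

The combinations
$$F_l=\frac{F_+-F_-}{2i},\qquad F_r=\frac{e^{i\Theta}F_--e^{-i\Theta}F_+}{2i}$$
vanish on the left and right end walls respectively. In the end sections their longitudinal factors have Wronskian $\sin\Theta$. An approximation to $G\chi$ is therefore
$$\tilde u=\frac1{\sin\Theta}\Big[F_r\int_{x'<x}F_l\,\chi+F_l\int_{x'>x}F_r\,\chi\Big]+u_{\rm ev}.$$
Here $u_{\rm ev}$ is the response of the higher transverse modes of a half-infinite strip of width $w_0$. It decays exponentially and becomes real as $\eta\to0$. We cut it off smoothly within the straight section, with an exponentially small error.

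Since $|\sin\Theta|\ge\sinh({\rm Im}\,\Theta)$ stays away from zero, $(H-z)\tilde u-\chi$ is $O(\Lambda^{-3/2})$ in $L^2$. The operator norm of $G$ is at most $1/\eta=O(\Lambda)$, so $G\chi-\tilde u$ is $O(\Lambda^{-1/2})$ in $L^2$.

Let $\beta>0$ be the common limit of $\int F_l\chi$ and $\int F_r\phi$. In the left section, $F_r/\sin\Theta$ equals $-F_l\cot\Theta$ plus a function that becomes real as $\eta\to0$. Up to terms that vanish in the limit, we conclude that
$$\langle\chi,G\phi\rangle=\frac{\beta^2}{\sin\Theta},\qquad{\rm Im}\langle\chi,G\chi\rangle={\rm Im}\langle\phi,G\phi\rangle=-\beta^2\,{\rm Im}\cot\Theta. \tag{13}$$

Now tune the adsorbate level to $\epsilon=E+t'^2\,{\rm Re}\,g$, so that $T=-i/{\rm Im}\,g$. If this makes $\Sigma$ infinite, an arbitrarily small detuning suffices. Equations (10) and (13) give, with $\tau_*={\rm Im}\,\Theta$,
$$\frac{\rho'-\rho}{\rho}\to\frac{{\rm Re}(\sin^{-2}\Theta)}{({\rm Im}\cot\Theta)^2}=
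\begin{cases}-1/\cosh^2\tau_*&\text{if }{\rm Re}\,\Theta\equiv0\pmod\pi,\\[2pt]
+1/\sinh^2\tau_*&\text{if }{\rm Re}\,\Theta\equiv\pi/2\pmod\pi.\end{cases} \tag{14}$$
Either phase can be selected by changing $\Lambda$ by $O(\lambda)$, while keeping the orbitals at least $D$ apart. Moreover,
$$\tau_*\to\frac D\ell\int_0^1\frac{d(x/\Lambda)}{\sqrt{1-(\lambda/2w)^2}} .$$
This is as close to $D/\ell$ as we wish if the channel is wide except near its ends. For a width of $2\lambda$ the integrand is already 1.033. Improving the profile slowly as $k\ell$ grows proves the statement for one image.

For several images, add up to $M$ numbers in $[0,1]$ to the $p_j$ so that the total is exactly $M$. By Horn's theorem [16], numbers in $[0,1]$ with integer sum $M$ form the diagonal of a real symmetric projector of rank $M$. Thus there is a real matrix $O$ with $M$ orthonormal columns and $\sum_mO_{jm}^2=p_j$.

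Take one channel for each row of $O$, with ${\rm Re}\,\Theta\equiv\pi/2$. Arrange the channels as disjoint spokes, with their inner ends on a circle of fixed radius and the tips at the outer ends. Each shell lies in its own channel. Let $e_j$ be the orbital at the inner end of channel $j$, scaled so that ${\rm Im}\langle e_j,Ge_j\rangle=1$, and put $\phi_m=\sum_jO_{jm}e_j$.

Then ${\rm Im}\,g=1$, and the real level matrix $\epsilon=E+t'^2\,{\rm Re}\,g$ gives $T=-i$. Equation (10) becomes
$$\pi(\rho_j'-\rho_j)=p_j\,{\rm Re}\langle\chi_j,Ge_j\rangle^2 .$$
By (14), $(\rho_j'-\rho_j)/\rho_j$ approaches $p_j/\sinh^2(D_j/\ell)$, as required. These images are peaks; removing the adsorbate produces dips with the same $p_j$.

Where does this leave the ellipse? Equation (12) shows that a corral is optimal only if almost all the power injected by the tip is dissipated on the way to the adsorbate. A tip surrounded by open space cannot avoid losing some power behind it.

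*Suppose that a disc of radius $R\le D$ around the tip is free of walls and has $V=W=0$, and that the adsorbate lies beyond a straight line at distance $D$ from the tip orbital. If $k\ell\to\infty$ with $D/\ell$ and $\sigma=R/\ell$ fixed, then*
$$\limsup p\le1-\tfrac14\tanh\sigma\,\tanh2\sigma. \tag{15}$$

We keep $k=1$ and the same tip orbital, now centered at the origin, and take $d=x-r_0$. Let $v$ and $\varrho$ be as in (12). Let $Q=\eta\int|v|^2$, where the integral runs over the half disc $x<0$. This half disc lies outside the shell, so $p\le1-Q/\varrho$. We need a lower bound on $Q/\varrho$.

Put $K=\sqrt z$ and $\hat\chi=\int\chi J_0(Kr)$. The latter tends to a positive number, which we denote by the same symbol. First apply (6) to the shell $r_0<r<R$ with $\psi=J_0(Kr)$. The large-argument form of $J_0$ gives $\|\psi\|_S^2\to2\sinh2\sigma$, and hence
$$\varrho\ge\tfrac14\hat\chi^2\tanh\sigma-o(1). \tag{16}$$

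Next, in polar coordinates $(r,\vartheta)$, consider
$$Z=-\tfrac14\Big[Y_0(K|\cdot|)*\chi+\hat\chi\sum_{\nu\ \rm odd}c_\nu J_\nu(Kr)\cos\nu\vartheta\Big],$$
with finitely many real coefficients $c_\nu$. It solves $(-\nabla^2-z)Z=\chi$, and ${\rm Im}\langle\chi,Z\rangle\to0$. For $r$ of order $\ell$,
$$Z\simeq-\frac{\hat\chi}{4}\sqrt{\frac2{\pi r}}\,\sin\!\Big(Kr-\frac\pi4\Big)h(\vartheta),\qquad h=1+\sum_\nu c_\nu\sin\frac{\nu\pi}2\cos\nu\vartheta,$$
and the radial derivative has the same form with a cosine. We choose $h$ to be a partial Fourier sum of $1-{\rm sgn}\cos\vartheta$. Then $\int h^2d\vartheta$ is arbitrarily close to $4\pi$ over the back half of the circle and to zero over the front half.

Let $\zeta$ be a smooth function of $r/\ell$, equal to one near $r=0$ and to zero near $r=R$. Green's identity gives
$$\langle\chi,v\rangle-\langle\chi,Z\rangle=\int v\,\xi,\qquad\xi=2\nabla\zeta\cdot\nabla Z+Z\nabla^2\zeta. \tag{17}$$
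The second term of $\xi$ is smaller than the first by a factor of order $1/\ell$. The oscillating part of $|\cos(Kr-\pi/4)|^2$ integrates to zero in the limit. Over either half disc we therefore have
$$\int|\xi|^2=\frac{\hat\chi^2}{4\pi}\int_0^R\Big(\frac{d\zeta}{dr}\Big)^2\cosh\frac{2r}\ell\,dr\int h^2d\vartheta+o(\eta).$$
Choose $d\zeta/dr$ close to a multiple of $1/\cosh(2r/\ell)$. The radial integral is then arbitrarily close to $\eta/I$, where
$$I=\int_0^{2\sigma}\frac{ds}{\cosh s}\ge\tanh2\sigma .$$
Take the imaginary part of (17) and apply the Cauchy–Schwarz inequality on each half disc. For any $\delta>0$, suitable $h$ and $\zeta$ give
$$\varrho\le(1+\delta)\,\hat\chi\sqrt{Q/I}+\delta\sqrt\varrho+o(1).$$
Divide by $\sqrt\varrho$, use (16), and let $\delta\to0$. This yields $\liminf Q/\varrho\ge\frac14I\tanh\sigma$, which proves (15).

In an empty ellipse of fixed shape, every interior site has such a free disc around it. For a focus one can take $R=\min(a(1-e),D)$, with $a$ the major semiaxis and $e$ the eccentricity. The ellipse therefore stays a finite factor below the tapered channel, for every choice of sites and of adatom. We do not claim that the factor in (15) is the best possible, and the statement does not cover ellipses that become thinner as the wavelength decreases. It does show that an optimal corral must close in around the image site. The numerical designs of Ref. 10, although optimized for a different quantity, accumulate wall atoms in just that region.

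There remains the role of magnetism. Equation (11) holds for any retarded self-energy, and a non-interacting level attains the resulting bound. At a given energy, therefore, Kondo correlations cannot raise the best possible contrast. Their advantage is that they place a narrow resonance at the Fermi energy without external tuning [3,7].

**Conclusions**

An adsorbate at distance $D$ can change the local density of states only by a factor between $\tanh^2\tau$ and $\coth^2\tau$, and its several images must share the sum rule (3). These limits hold for every corral in the model, at finite wavelength and with absorbing walls. At short wavelength they describe exactly the contrasts that can be attained. The optimum is reached by a channel that has a single mode at the adsorbate and at the tip and is wide in between, and it is not reached by any ellipse of fixed shape.

The optimal constructions use ideal hard walls and, for several images, adsorbate orbitals that overlap several channels. How closely leaky atomic walls can approach them is not determined here. The bounds themselves can be used directly in experiments: by Eq. (4), a measured dip of relative depth $c$ requires $\cosh\tau\le c^{-1/2}$. This gives a lower limit on the decay length of the surface state that does not depend on the shape of the corral or on the adsorbed atom.
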